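\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\HSC}{\operatorname{HSC}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title[Non-negative Strominger-Bismut sectional curvature]{On compact Hermitian manifolds with non-negative Strominger-Bismut sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Yau, and Zheng recently showed that $\CP^2$ is the only compact complex surface carrying a Hermitian metric of positive Strominger-Bismut sectional curvature. In this article we determine all compact complex surfaces on which this curvature can be non-negative. The list includes every Hirzebruch surface and every Hopf surface of class 1, and positivity at a single point already singles out $\CP^2$. In arbitrary dimension, we prove that a compact locally conformally K\"ahler manifold with positive Strominger-Bismut sectional curvature is a Fano manifold with $b_2=1$. The proofs use an exact identity for harmonic anti-self-dual forms and a second order estimate for a Hermitian Monge-Amp\`ere equation.
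\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Compact K\"ahler manifolds of non-negative curvature are well understood. By Mori \cite{Mori} and Siu-Yau \cite{SiuYau}, positive bisectional curvature occurs only on $\CP^n$. By Mok \cite{Mok}, non-negative bisectional curvature forces the universal cover to be biholomorphic to the product of some ${\mathbb C}^k$ with a compact Hermitian symmetric space. An early step toward these results was the theorem of Bishop and Goldberg \cite{BG} that a positively curved compact K\"ahler manifold has $b_2=1$.

For a non-K\"ahler metric one must first choose a connection. Yau and Zheng singled out the Strominger-Bismut connection $\nabla^b$, the Hermitian connection with totally skew-symmetric torsion. We write $K^b$ for its sectional curvature.

\begin{conjecture}[Yau-Zheng, see {\cite[Conjecture 1]{WYZ}}]\label{conj}
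If a compact Hermitian manifold $(M^n,g)$ satisfies $K^b>0$, then $M$ is biholomorphic to $\CP^n$.
\end{conjecture}

Wang, Yau, and Zheng \cite{WYZ} proved the case $n=2$ by showing that $K^b>0$ forces $b_2^-=0$. Their argument uses a positive lower bound for $K^b$ to absorb a torsion term, and it is specific to real dimension four. We know of no later progress on the conjecture.

The purpose of this article is to go further in both respects. Our first result settles the analogue of Mok's theorem in dimension two. A Hopf surface is said to be of \emph{class 1} if it is finitely covered by the quotient of ${\mathbb C}^2\setminus\{0\}$ by a diagonal linear contraction. A Hermitian metric on a surface is \emph{Vaisman} if its Lee form is non-zero and Levi-Civita parallel.

\begin{theorem}\label{thm:class}
A compact complex surface admits a Hermitian metric with $K^b\ge0$ if and only if it is one of the following:
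\begin{enumerate}
\item $\CP^2$;
\item a Hirzebruch surface ${\mathbb F}_m$, $m\ge0$;
\item a Hopf surface of class 1;
\item a flat $\CP^1$-bundle over an elliptic curve with monodromy in $PU(2)$;
\item a complex torus or a hyperelliptic surface.
\end{enumerate}
Moreover, let $g$ be any such metric. In case (2), $g$ is conformal to a K\"ahler metric and $T^{1,0}M$ is the sum of two orthogonal $\nabla^b$-parallel line bundles. In case (3), $g$ is Vaisman. In case (4), it is K\"ahler and locally a product. In case (5), it is K\"ahler and flat.
\end{theorem}

Thus the conclusion of Mok's theorem fails for $\nabla^b$, even among simply connected projective manifolds. Section \ref{sec:examples} gives such examples in every dimension $n\geq 2$. On the other hand, the theorem of \cite{WYZ} holds under a much weaker hypothesis:

\begin{corollary}\label{cor:quasi}
Let $(M^2,g)$ be a compact Hermitian surface with $K^b\ge0$. If $K^b>0$ at one point, or more generally if the restricted holonomy of $\nabla^b$ is irreducible on $T^{1,0}M$, then $M$ is biholomorphic to $\CP^2$.
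\end{corollary}

Our second result extends the vanishing theorem of \cite{WYZ} to all dimensions when the metric is locally conformally K\"ahler. It contains the Bishop-Goldberg theorem.

\begin{theorem}\label{thm:lck}
Any compact locally conformally K\"ahler manifold $(M^n,g)$, $n\geq 2$, with $K^b>0$ is a Fano manifold with $b_2(M)=1$.
\end{theorem}

This does not prove Conjecture \ref{conj} for $n\ge3$, even for locally conformally K\"ahler metrics, since we cannot exclude the other Fano manifolds of Picard number one. For related work on the bisectional curvature of such metrics, see \cite{Li}.

Theorem \ref{thm:class} rests on a rigidity statement which holds for the whole line of Gauduchon connections $\nabla^t=(1-t)\nabla^c+t\nabla^b$, $t\in\mathbb R$, where $\nabla^c$ is the Chern connection \cite{Gauduchon}. For orthonormal vectors $x,y$ of type $(1,0)$, put
\[
 B^t(x,y)=\re R^t(y,\bar x,x,\bar y).
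\]
This is twice an average of sectional curvatures $K^t$ of $\nabla^t$, see \eqref{eq:average}.

\begin{theorem}\label{thm:asd}
Let $(M^2,g)$ be a compact Hermitian surface with Lee form $\theta$, and suppose that $B^t\ge0$ for some $t\in\mathbb R$. If $\alpha\not\equiv0$ is a harmonic anti-self-dual two-form, then $\alpha$ has no zeros, $\alpha/|\alpha|$ is $\nabla^t$-parallel, and $d\log|\alpha|=(2t-1)\theta$. If in addition $B^t>0$ at one point, then $b_2^-(M)=0$.
\end{theorem}

\begin{corollary}\label{cor:gauduchon}
Let $(M^2,g)$ be a compact Hermitian surface with even $b_1$. If for some $t\in\mathbb R$ we have $K^t\ge0$ everywhere and $K^t>0$ at one point, then $M$ is biholomorphic to $\CP^2$.
\end{corollary}

Let us outline the proofs. The idea of testing $K^b$ against a harmonic anti-self-dual form is due to \cite{WYZ}, where the exponent $\frac12$ of $|\alpha|$ is identified as critical and then avoided. We work at that exponent, and replace the Weitzenb\"ock formula and the Kato inequality by an identity. The rigidity we obtain resembles the equality case in Gursky's work \cite{Gursky}. For Theorem \ref{thm:lck} we use no harmonic forms. We trap closed $(1,1)$-forms between two barriers built from the square of the conformal factor. A variant of the second order estimate of Aubin and Yau (see \cite{Yau}) then shows that every class can be trapped after adding a multiple of the K\"ahler class, which is possible only if $h^{1,1}=1$.

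\section{Preliminaries}

All manifolds are connected, and our sign conventions are those of \cite{WYZ}. The metric $g=\langle\,,\rangle$ is extended complex bilinearly, $\omega(X,Y)=\langle JX,Y\rangle$, and
\[
 R(X,Y,Z,W)=\langle\nabla_X\nabla_YZ-\nabla_Y\nabla_XZ-\nabla_{[X,Y]}Z,W\rangle .
\]
For orthonormal $X,Y$ the sectional curvature is $K(X\wedge Y)=R(X,Y,Y,X)$, and $\HSC(X)=K(X\wedge JX)$. Superscripts $r,c,b$ refer to the Levi-Civita, Chern, and Strominger-Bismut connections. We have $\nabla^b=\nabla^r+\frac12T^b$, where
\[
 H(X,Y,Z):=\langle T^b(X,Y),Z\rangle=d\omega(JX,JY,JZ).
\]
On a surface, the Lee form $\theta$ is defined by $d\omega=\theta\wedge\omega$, and $H=-*\theta$. The bundle $\Lambda^-$ of anti-self-dual forms consists of the real primitive $(1,1)$-forms.

We need the following comparison, as stated in \cite[Proposition 1]{WYZ}.

\begin{proposition}[Yau-Zheng]\label{prop:YZ}
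On any Hermitian manifold, for orthonormal $X,Y$,
\[
 K^r(X\wedge Y)=K^b(X\wedge Y)+\tfrac14|T^b(X,Y)|^2,\qquad
 \HSC^c(X)=\HSC^b(X)+\tfrac12|T^b(X,JX)|^2 .
\]
\end{proposition}

Besides the Enriques-Kodaira classification \cite{BHPV}, we will quote four results.

\begin{proposition}\label{prop:quoted}
\begin{enumerate}
\item[(a)] {\rm (Yang \cite{Yang})} A compact Hermitian manifold with $\HSC^c\ge0$ and $\HSC^c\not\equiv0$ has Kodaira dimension $-\infty$.
\item[(b)] {\rm (Cheeger-Gromoll \cite{CG})} The universal cover of a compact Riemannian manifold with non-negative Ricci curvature is isometric to ${\mathbb R}^k\times N$ with $N$ compact.
\item[(c)] {\rm (Belgun \cite{Belgun})} The compact surfaces admitting a Vaisman metric are the minimal properly elliptic surfaces with odd $b_1$, the Kodaira surfaces, and the Hopf surfaces of class 1.
\item[(d)] {\rm (Cherrier \cite{Cherrier})} Let $\chi$ be a positive $(1,1)$-form on a compact complex $n$-manifold, $F$ a smooth real function, and $q>0$. There is a unique smooth real $\phi$ with $\chi+\ddb\phi>0$ and $(\chi+\ddb\phi)^n=e^{q\phi+F}\chi^n$.
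\end{enumerate}
\end{proposition}

Let $x,y$ be orthonormal of type $(1,0)$, and set $X_a=\sqrt2\re(e^{ia}x)$ and $Y_b=\sqrt2\re(e^{ib}y)$. Since $\nabla^tJ=0$, the tensor $R^t$ vanishes when its last two arguments have the same type. Hence
\begin{equation}\label{eq:average}
 \frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}K^t(X_a\wedge Y_b)\,da\,db
 =\frac14\bigl(R^t(x,\bar y,y,\bar x)+R^t(\bar x,y,\bar y,x)\bigr)=\frac12B^t(x,y).
\end{equation}

For a two-form $v$, let $d^tv(X,Y,Z)$ be the cyclic sum of $(\nabla^t_Xv)(Y,Z)$.

\begin{lemma}\label{lem:d}
On a Hermitian surface, every local section $v$ of $\Lambda^-\otimes\mathbb C$ satisfies
\[
 dv=d^tv+\vartheta\wedge v,\qquad \vartheta=(1-2t)\theta .
\]
\end{lemma}

\begin{proof}
The difference $dv-d^tv$ is the cyclic sum of $v(T^t(X,Y),Z)$. It is affine in $t$, so it suffices to treat $t=0$ and $t=1$.

In dimension two, there is a $(1,0)$-form $\eta$ with $T^c(x,y)=\eta(x)y-\eta(y)x$ on $(1,0)$-vectors. For $t=0$ and any $(1,1)$-form $v$, the cyclic sum is therefore $(\eta+\bar\eta)\wedge v$. Taking $v=\omega$ shows that $\eta+\bar\eta=\theta$.

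For $t=1$ the cyclic sum is $\sum_k\iota_{E_k}H\wedge\iota_{E_k}v$, where $E_k$ is an oriented orthonormal frame. At a given point we may assume that $\theta=cE^1$ and $v=E^{12}-E^{34}$. Then $H=-cE^{234}$, and the sum equals $cE^{134}=-\theta\wedge v$.
\end{proof}

\section{Rigidity of anti-self-dual harmonic forms}\label{sec:asd}

In this section we prove Theorem \ref{thm:asd} and Corollary \ref{cor:gauduchon}. Let $\alpha\not\equiv0$ be a harmonic, hence closed, anti-self-dual form on a compact Hermitian surface. Write $\nabla=\nabla^t$ and $U=\{\alpha\ne0\}$.

\subsection{An identity away from the zero set}

Near each point of $U$ there is a unitary frame $e_1,e_2$, with dual coframe $\varphi^1,\varphi^2$, such that
\[
 \alpha=\lambda v,\qquad v=i(\varphi^1\wedge\bar\varphi^1-\varphi^2\wedge\bar\varphi^2),\qquad\lambda=|\alpha|/\sqrt2 .
\]
Put $\sigma=\varphi^1\wedge\bar\varphi^2$, and write
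\[
 \nabla e_1=\gamma_1\otimes e_1+\psi\otimes e_2,\qquad
 \nabla e_2=-\bar\psi\otimes e_1+\gamma_2\otimes e_2 .
\]
Set $\psi_k=\psi(e_k)$, $\psi_{\bar k}=\psi(\bar e_k)$, and $|\psi|^2=\sum_k(|\psi_k|^2+|\psi_{\bar k}|^2)$. Each $e_k$ is determined up to a phase, and a change of phases multiplies $\psi$ and $\sigma$ by inverse factors. So $|\psi|^2$ and $\psi\wedge\sigma$ are defined on all of $U$.

\begin{lemma}\label{lem:identity}
Let $\xi=d\log\lambda+\vartheta$. On $U$ we have
\begin{gather}
 \xi(e_1)=-2\psi_2,\qquad\xi(e_2)=2\overline{\psi_{\bar1}},\label{eq:xi}\\
 d(\lambda\,\psi\wedge\sigma)=\lambda\bigl(R^t(e_2,\bar e_1,e_1,\bar e_2)+|\psi|^2\bigr)\,dV_g.\label{eq:identity}
\end{gather}
\end{lemma}

\begin{proof}
With $\gamma=\gamma_1-\gamma_2$, one has $\nabla v=2i(\psi\otimes\sigma-\bar\psi\otimes\bar\sigma)$ and $\nabla\sigma=-\gamma\otimes\sigma+i\bar\psi\otimes v$. By Lemma \ref{lem:d}, the equation $d\alpha=0$ reads
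\[
 \xi\wedge v+2i(\psi\wedge\sigma-\bar\psi\wedge\bar\sigma)=0 .
\]
The coefficients of $\varphi^1\wedge\varphi^2\wedge\bar\varphi^2$ and $\varphi^1\wedge\varphi^2\wedge\bar\varphi^1$ give \eqref{eq:xi}.

The same lemma gives $d\sigma=(\vartheta-\gamma)\wedge\sigma+i\bar\psi\wedge v$. The curvature form $\Psi=R^t(\cdot,\cdot,e_1,\bar e_2)$ equals $d\psi-\gamma\wedge\psi$. Therefore
\[
 d(\lambda\,\psi\wedge\sigma)=\lambda\bigl(\Psi\wedge\sigma+\xi\wedge\psi\wedge\sigma-i\psi\wedge\bar\psi\wedge v\bigr).
\]
Any two-form $\Phi$ satisfies $\Phi\wedge\sigma=\Phi(e_2,\bar e_1)\,dV_g$. This accounts for the curvature term, and with \eqref{eq:xi} it gives
\begin{equation}\label{eq:xipsi}
 \xi\wedge\psi\wedge\sigma=2\bigl(|\psi_2|^2+|\psi_{\bar1}|^2\bigr)\,dV_g .
\end{equation}
Finally,
\[
 -i\psi\wedge\bar\psi\wedge v=\bigl(|\psi_1|^2+|\psi_{\bar2}|^2-|\psi_2|^2-|\psi_{\bar1}|^2\bigr)\,dV_g .
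\]
Adding the three terms proves \eqref{eq:identity}.
\end{proof}

\subsection{Cutting off at the zero set}

Assume now that $B^t\ge0$. Fix a smooth non-decreasing function $\chi$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. The function $\chi_\varepsilon=\chi(\lambda/\varepsilon)$ is smooth with compact support in $U$, and
\[
 d\chi_\varepsilon=\frac{\lambda}{\varepsilon}\,\chi'(\lambda/\varepsilon)\,(\xi-\vartheta).
\]
The form $\vartheta\wedge\psi\wedge\sigma$ is linear in $\psi_2$ and $\psi_{\bar1}$ with bounded coefficients. By \eqref{eq:xipsi} there is thus a constant $C$ with $\re\bigl((\xi-\vartheta)\wedge\psi\wedge\sigma\bigr)\ge-C\,dV_g$ on $U$. Apply Stokes' theorem to $\chi_\varepsilon\lambda\,\psi\wedge\sigma$ and take real parts:
\[
 \int_U\chi_\varepsilon\lambda\bigl(B^t(e_1,e_2)+|\psi|^2\bigr)\,dV_g
 \le C\int_U\frac{\lambda^2}{\varepsilon}\chi'(\lambda/\varepsilon)\,dV_g=O(\varepsilon).
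\]
Letting $\varepsilon\to0$, we get $\psi=0$ and $B^t(e_1,e_2)=0$ on $U$. Hence $\nabla v=0$, and $d\log\lambda=-\vartheta$ by \eqref{eq:xi}. Since $\vartheta$ is bounded, $\lambda$ cannot tend to zero along a path of finite length in $U$, so $U=M$. In particular, at every point of $M$ there is a pair on which $B^t$ vanishes. This proves Theorem \ref{thm:asd}.

\begin{proof}[Proof of Corollary \ref{cor:gauduchon}]
By \eqref{eq:average} and Theorem \ref{thm:asd}, $b_2^-=0$. Write $\nabla^t=\nabla^c+tA$. On $(1,0)$-vectors, $A_xy=-T^c(x,y)$ and $A_{\bar x}=-A_x^*$. Since $A_xy$ is skew in $x,y$, the terms linear in $t$ drop out of $R^t(x,\bar x,x,\bar x)$, and
\[
 R^t(x,\bar x,x,\bar x)=R^c(x,\bar x,x,\bar x)-t^2|A_x^*x|^2
\]
(compare \cite{BS}). So $\HSC^c\ge\HSC^t$, and $M$ has Kodaira dimension $-\infty$ by Proposition \ref{prop:quoted}(a). As $b_1$ is even, $M$ is $\CP^2$ or a possibly blown-up ruled surface. In the latter case $b_2^-\ge1$.
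\end{proof}

\section{Surfaces with non-negative curvature}\label{sec:class}

Let $(M^2,g)$ be a compact Hermitian surface with $K^b\ge0$. We show that $M$ and $g$ are as described in Theorem \ref{thm:class}. By Propositions \ref{prop:YZ} and \ref{prop:quoted}(b), the universal cover is $\widetilde M={\mathbb R}^k\times N$ with $N$ compact and simply connected.

\subsection{The case $k=0$}

Here $b_1=0$. If $\HSC^c\equiv0$, then $T^b(X,JX)=0$ for all $X$ by Proposition \ref{prop:YZ}. Taking $X$ orthogonal to $\theta^\sharp$ and $J\theta^\sharp$ gives $\theta=0$. Then $g$ is K\"ahler with zero holomorphic sectional curvature, hence flat, which contradicts $k=0$. So $M$ has Kodaira dimension $-\infty$ by Proposition \ref{prop:quoted}(a), and it is a rational surface.

Suppose that $\alpha,\alpha'$ are linearly independent harmonic anti-self-dual forms. By Theorem \ref{thm:asd} with $t=1$, the ratio $|\alpha|/|\alpha'|$ is constant. Hence $\alpha/|\alpha|$ and $\alpha'/|\alpha'|$ are linearly independent parallel sections of the oriented rank three bundle $\Lambda^-$, which is therefore trivial. But in terms of the signature and the Euler number,
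\[
 p_1(\Lambda^-)=3\operatorname{sign}(M)-2e(M)=3(1-b_2^-)-2(3+b_2^-)\ne0 .
\]
Thus $b_2^-\le1$, and $M$ is $\CP^2$ or a Hirzebruch surface. In the second case there is a harmonic anti-self-dual form $\alpha\ne0$. Its two eigenbundles are $\nabla^b$-parallel, and $g/|\alpha|$ is K\"ahler because $\theta=d\log|\alpha|$.

\subsection{The case $k\ge2$}

Let $P$ be any $\nabla^r$-parallel unit vector field on $\widetilde M$. Since $K^r$ vanishes on planes containing $P$, Proposition \ref{prop:YZ} gives
\begin{equation}\label{eq:P}
 \iota_PH=0,\qquad\text{that is,}\qquad\theta\wedge P^\flat=0 .
\end{equation}
If $k\ge2$, it follows that $\theta=0$, so $g$ is K\"ahler. For a K\"ahler metric the space of parallel vector fields is $J$-invariant, so $k$ is even. If $k=4$, then $g$ is flat and we are in case (5).

If $k=2$, then $\widetilde M={\mathbb C}\times\CP^1$ is a K\"ahler product, and each deck transformation is a pair of holomorphic isometries of the factors. The second component always has a fixed point. So the first component of a non-trivial deck transformation has none, and is a non-zero translation. The deck group is therefore a lattice in $\mathbb C$, acting on $\CP^1$ through a compact subgroup of $PGL(2,\mathbb C)$. Such a subgroup is conjugate into $PU(2)$, and we are in case (4).

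\subsection{The case $k=1$}

By \eqref{eq:P}, the fields $P$ and $JP$ are $\nabla^b$-parallel. Let $\eta=(JP)^\flat$, let $\varphi$ be a local unit $(1,0)$-form annihilating $P$ and $JP$, and put $\omega_T=i\varphi\wedge\bar\varphi$. Then
\[
 \theta=-fP^\flat,\qquad H=f\,\eta\wedge\omega_T,\qquad\nabla^b\varphi=i\gamma\otimes\varphi
\]
for a real function $f$ and a real one-form $\gamma$. The structure equations of $\nabla^b$ are
\begin{equation}\label{eq:structure}
 d\eta=f\omega_T,\qquad d\varphi=i(\gamma+f\eta)\wedge\varphi ,
\end{equation}
and its curvature satisfies
\[
 0\le R^b(X,Y,Y,X)=d\gamma(X,Y)\,\omega_T(X,Y)
\]
for all $X,Y$. Whenever $\iota_X\omega_T\ne0$, this forces the linear form $\iota_Xd\gamma$ to be a multiple of $\iota_X\omega_T$. Hence $d\gamma$ annihilates $P$ and $JP$, so it is a multiple of $\omega_T$.

The second equation in \eqref{eq:structure} implies $d\omega_T=0$. Differentiating both equations now gives $df\wedge\omega_T=0$ and $df\wedge\eta\wedge\varphi=0$. Since $df$ is real, the latter says that $df$ is a multiple of $\eta$, and the former then says that $df=0$. The constant $f$ is not zero, because $k$ is odd. So $g$ is Vaisman.

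The properly elliptic surfaces and the Kodaira surfaces in Proposition \ref{prop:quoted}(c) have contractible universal covers, while ${\mathbb R}\times N$ is not contractible. Hence we are in case (3).

\medskip

This proves Theorem \ref{thm:class}, apart from the existence of the metrics. In cases (2)--(5) we have found a $\nabla^b$-parallel orthogonal splitting of $T^{1,0}\widetilde M$. A plane spanned by one real vector from each summand has $K^b=0$, so Corollary \ref{cor:quasi} follows.

\section{Construction of the metrics}\label{sec:examples}

In cases (1), (4), and (5) the standard locally symmetric K\"ahler metrics have non-negative curvature. The other two cases follow from one local computation.

\begin{lemma}\label{lem:ansatz}
Let $(M^n,g)$ be a Hermitian manifold with a holomorphic submersion to a K\"ahler manifold $(S^{\,n-1},g_S)$. Suppose that
\[
 g=ds^2+f(s)^2\zeta^2+g_S,\qquad d\zeta=c\,\omega_S ,
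\]
where $c$ is a constant, $f>0$, and $ds+if\zeta$ has type $(1,0)$. For orthonormal $X,Y$, put $a=f\,(ds\wedge\zeta)(X,Y)$ and $b=\omega_S(X,Y)$. Then
\begin{equation}\label{eq:ansatz}
 K^b(X\wedge Y)=-\frac{f''}{f}\,a^2-3cf'\,ab-c^2f^2b^2+R^S(X,Y,Y,X),
\end{equation}
where tensors on $S$ are identified with their pull-backs.
\end{lemma}

\begin{proof}
Let $E_1$ and $E_2=JE_1$ be the vertical fields dual to $ds$ and $f\zeta$. Define a connection by $\nabla E_j=f'\zeta\otimes JE_j$ on the vertical bundle, and by $\nabla=\nabla^S+cf^2\zeta\otimes J$ on its orthogonal complement, which is the pull-back of $TS$. This connection is Hermitian. The $E_1$-component of its torsion is zero, the $E_2$-component is $cf\omega_S$, and the horizontal component is $cf^2(\zeta(X)JY^h-\zeta(Y)JX^h)$. So the torsion is the three-form $cf^2\zeta\wedge\omega_S$, and $\nabla=\nabla^b$. Consequently,
\[
 K^b(X\wedge Y)=-a\,d(f'\zeta)(X,Y)-b\,d(cf^2\zeta)(X,Y)+R^S(X,Y,Y,X).
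\]
Expanding the two differentials gives \eqref{eq:ansatz}.
\end{proof}

\subsection{Hirzebruch manifolds}

We use connection metrics with small round fibers, which are familiar in Riemannian geometry (compare \cite{Cheeger}). Let $S=\CP^{n-1}$ with holomorphic sectional curvature $1$, so that $R^S(X,Y,Y,X)\ge b^2$. Let $\zeta$ be the standard connection form on the unit circle bundle of $\mathcal O(m)$, so that $d\zeta=c\,\omega_S$. Take $f=\varepsilon\sin(s/\varepsilon)$ for $0<s<\pi\varepsilon$, where $\tan(s/2\varepsilon)$ is the fiber norm on $\mathcal O(m)$.

The fibers close up to round spheres of radius $\varepsilon$, so $g$ extends to a smooth Hermitian metric on ${\mathbb P}(\mathcal O\oplus\mathcal O(m))$. By \eqref{eq:ansatz},
\[
 K^b\ge\varepsilon^{-2}a^2-3|c|\,|ab|+(1-c^2\varepsilon^2)b^2\ge0
\]
for small $\varepsilon$. This holds on a dense open set, hence everywhere. For $n=2$ we obtain case (2).

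\subsection{Hopf surfaces of class 1}

By Proposition \ref{prop:quoted}(c), we may start from a Vaisman metric with $|\theta|=1$. Recall that $P=\theta^\sharp$ and $JP$ are commuting holomorphic Killing fields, and that with $\eta=(JP)^\flat$,
\[
 g=\theta^2+\eta^2+g_T,\qquad d\eta=-\omega_T .
\]
Here $g_T$ is locally pulled back from the Riemann surface of orbits. Let $K_T$ be its Gauss curvature and $\overline K$ the mean value of $K_T$ on $M$.

We claim that $\overline K>0$. If $z$ is a local holomorphic coordinate on the orbit space, then $(\theta+i\eta)\wedge dz$ is a closed $(2,0)$-form. Hence the Chern-Ricci form of $g$ is $K_T\omega_T$. On a diagonal Hopf surface $M'$ finitely covering $M$, the anticanonical section $z_1z_2\,\partial_{z_1}\wedge\partial_{z_2}$ vanishes on a non-empty divisor $Z$. Since $\theta$ is coclosed, $\partial\bar\partial\omega=0$, and the Poincar\'e-Lelong formula gives $\int_{M'}K_T\,dV_g=2\pi\int_Z\omega>0$. This proves the claim.

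Now solve $\Delta h=K_T-\overline K$, normalizing $h$ so that $e^{2h}$ has mean value $1$, and then solve $\Delta\rho=1-e^{2h}$. Both solutions are invariant under the Killing fields $P$ and $JP$, and on invariant functions $\Delta$ is the Laplacian of $g_T$. So $e^{2h}g_T$ has Gauss curvature $e^{-2h}\overline K>0$. Define real forms $\theta',\zeta$ by $\theta'+i\zeta=\theta+i\eta+2\partial\rho$. Then $d\theta'=0$ and $d\zeta=-e^{2h}\omega_T$. Lemma \ref{lem:ansatz} applies locally to
\[
 g_\varepsilon=\varepsilon^2(\theta'^2+\zeta^2)+e^{2h}g_T ,
\]
with $ds=\varepsilon\theta'$, $f=\varepsilon$, and $c=-1$. It gives $K^b=(e^{-2h}\overline K-\varepsilon^2)b^2\ge0$ for small $\varepsilon$. This completes the proof of Theorem \ref{thm:class}.

\section{Conformally K\"ahler metrics in higher dimensions}\label{sec:lck}

Under the hypothesis of Theorem \ref{thm:lck}, Proposition \ref{prop:YZ} and Synge's theorem show that $M$ is simply connected. So $g$ is globally conformal to a K\"ahler metric. In view of \eqref{eq:average}, it is enough to prove the following stronger statement, in which $B^b=B^1$.

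\begin{theorem}\label{thm:gck}
Let $(M^n,g_0)$ be a compact K\"ahler manifold, $n\ge2$. If a conformal metric $g=e^{2f}g_0$ satisfies $B^b>0$, then $M$ is Fano and $b_2(M)=1$.
\end{theorem}

From now on, norms, eigenvalues, and Hessians refer to $g_0$. We write $\omega_0$ and $R$ for its K\"ahler form and its curvature.

\subsection{The curvature condition}

\begin{lemma}\label{lem:conformal}
Let $w=e^{4f}$. There is a constant $\kappa>0$ such that, for all orthonormal $(1,0)$-vectors $x,y$,
\begin{equation}\label{eq:w}
 w_{x\bar x}+w_{y\bar y}-2wR(x,\bar x,y,\bar y)-\frac{|w_x|^2+|w_y|^2}{2w}\le-2\kappa .
\end{equation}
Moreover, $g_0$ has positive total scalar curvature.
\end{lemma}

\begin{proof}
Let $X,JX,Y,JY$ be orthonormal. From $d\omega=2\,df\wedge\omega$ we get $T^b(X,Y)=2(f_{JX}JY-f_{JY}JX)$. Proposition \ref{prop:YZ} and the usual formula for a conformal change give
\begin{align*}
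 e^{2f}K^b(X\wedge Y)&=R(X,Y,Y,X)-f_{XX}-f_{YY}+f_X^2+f_Y^2-|df|^2-f_{JX}^2-f_{JY}^2\\
 &\le R(X,Y,Y,X)-f_{XX}-f_{YY}-2f_{JX}^2-2f_{JY}^2 .
\end{align*}
Averaging as in \eqref{eq:average}, we obtain
\begin{equation}\label{eq:f}
 \tfrac12R(x,\bar x,y,\bar y)>f_{x\bar x}+f_{y\bar y}+2|f_x|^2+2|f_y|^2 .
\end{equation}
Since $4w(f_{x\bar x}+2|f_x|^2)=w_{x\bar x}-|w_x|^2/(2w)$, inequality \eqref{eq:w} follows by compactness.

Averaged over all orthonormal pairs at a point, $R(x,\bar x,y,\bar y)$ becomes a positive multiple of the scalar curvature, and $f_{x\bar x}+f_{y\bar y}$ becomes a multiple of $\Delta f$. Integrating \eqref{eq:f} over $M$ proves the last assertion.
\end{proof}

\subsection{A second order estimate}

Given a closed real $(1,1)$-form $\beta_*$ and a constant $q>0$, consider the equation
\begin{equation}\label{eq:MA}
 h^n=e^{q\phi}(w\omega_0)^n,\qquad h=w\omega_0+\beta>0,\qquad\beta=\beta_*+\ddb\phi .
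\end{equation}
For a smooth solution, let $\mu$ be the least constant such that $\beta\le\mu w\omega_0$ on $M$. Choose a point $p$ at which $\mu w$ is an eigenvalue of $\beta$. Take holomorphic normal coordinates for $g_0$ at $p$ in which $\beta(p)$ is diagonal and $\beta_{1\bar1}(p)=\mu w(p)$. Write $h_k=h_{k\bar k}(p)$, so that $h_1=(1+\mu)w(p)$.

\begin{lemma}\label{lem:estimate}
There are constants $\delta\in(0,\frac12)$ and $C>0$, depending only on $g_0$ and $w$, with the following property. If $1-\delta\le\mu\le1$, then
\begin{equation}\label{eq:estimate}
 q\,\phi_{1\bar1}(p)\le C-\kappa\sum_{k\ge2}\frac1{h_k}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $\frac12\le\mu\le1$. All quantities are evaluated at $p$, and $R_{1k}$ stands for $R(\partial_1,\partial_{\bar1},\partial_k,\partial_{\bar k})$. Applying $\partial_1\partial_{\bar1}$ to the logarithm of \eqref{eq:MA} gives
\begin{equation}\label{eq:diff}
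 q\,\phi_{1\bar1}\le C+\sum_k\frac{\partial_1\partial_{\bar1}h_{k\bar k}}{h_k}-\sum_{k,l}\frac{|\partial_1h_{k\bar l}|^2}{h_kh_l}.
\end{equation}
Let $Q=\mu w\omega_0-\beta\ge0$. As $\beta$ is closed, $\partial_1\partial_{\bar1}\beta_{k\bar k}=\partial_k\partial_{\bar k}\beta_{1\bar1}$, and so
\begin{equation}\label{eq:commute}
 \partial_1\partial_{\bar1}h_{k\bar k}=w_{1\bar1}+\mu w_{k\bar k}-(1+\mu)wR_{1k}-\partial_k\partial_{\bar k}Q_{1\bar1}.
\end{equation}
The function $Q_{1\bar1}$ attains its minimum $0$ at $p$. Hence the term $k=1$ in the first sum of \eqref{eq:diff} is bounded above by a constant. Also $dQ_{1\bar1}=0$, which for $k\ge2$ gives
\begin{equation}\label{eq:first}
 \partial_1h_{k\bar1}=\partial_1\beta_{k\bar1}=\partial_k\beta_{1\bar1}=\mu w_k .
\end{equation}

Fix $k\ge2$, and let $a$ be the constant $-w_1(p)/(2w(p))$. Evaluating $Q$ on the vector field $\partial_1+az_k\partial_k$ gives the function $Q_{1\bar1}+2\re(\bar a\bar z_kQ_{1\bar k})+|az_k|^2Q_{k\bar k}$. It is non-negative and vanishes at $p$. Therefore
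\[
 \partial_k\partial_{\bar k}Q_{1\bar1}+2\re(\bar a\,\partial_kQ_{1\bar k})+|a|^2Q_{k\bar k}\ge0 .
\]
Here $\partial_kQ_{1\bar k}=-\partial_1\beta_{k\bar k}=w_1-\partial_1h_{k\bar k}$, and $Q_{k\bar k}=(1+\mu)w-h_k\le2w$. It follows that
\begin{equation}\label{eq:second}
 -\partial_k\partial_{\bar k}Q_{1\bar1}
 \le-\frac{|w_1|^2}{2w}-2\re(\bar a\,\partial_1h_{k\bar k})
 \le-\frac{|w_1|^2}{2w}+\frac{|\partial_1h_{k\bar k}|^2}{h_k}+|a|^2h_k .
\end{equation}
In the last sum of \eqref{eq:diff}, keep only the terms with $k\ge2$ and $l\in\{1,k\}$. Substituting \eqref{eq:commute}, \eqref{eq:first}, and \eqref{eq:second}, and enlarging $C$, we get
\[
 q\,\phi_{1\bar1}\le C+\sum_{k\ge2}\frac1{h_k}\left(w_{1\bar1}+\mu w_{k\bar k}-(1+\mu)wR_{1k}-\frac{|w_1|^2}{2w}-\frac{\mu^2|w_k|^2}{(1+\mu)w}\right).
\]
For $\mu=1$ the expression in parentheses is at most $-2\kappa$ by \eqref{eq:w}. It involves only $\mu$, $w$, and $g_0$, so it is at most $-\kappa$ for $1-\delta\le\mu\le1$ if $\delta$ is small.
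\end{proof}

\subsection{The continuity argument}

For a class $A\in H^{1,1}(M,\mathbb R)$, define
\[
 m(A)=\sup\{\tau\in{\mathbb R}:\ w\omega_0+\beta\ge\tau\omega_0\ \text{ for some smooth $(1,1)$-form }\beta\in A\}.
\]
Integration against $\omega_0^{n-1}$ shows that $m$ is finite. It is concave, hence continuous. Moreover $m(A+c[\omega_0])=m(A)+c$, and $m(0)\ge w_{\min}:=\min_Mw>0$. Thus
\[
 D(A)=m(A)+m(-A)
\]
is a continuous function on $H^{1,1}(M,{\mathbb R})/{\mathbb R}[\omega_0]$, with $D(0)>0$.

If $m([\beta_*])>0$, then \eqref{eq:MA} has a unique smooth solution, by the $\partial\bar\partial$-lemma and Proposition \ref{prop:quoted}(d). The linearized operator $h^{j\bar k}\partial_j\partial_{\bar k}-q$ is invertible on H\"older spaces. By the implicit function theorem and uniqueness, the solution varies continuously in $C^2$ along any piecewise linear path of such forms $\beta_*$. In particular $\mu$ varies continuously.

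\begin{lemma}\label{lem:gap}
If $D(A)>0$, then $D(A)\ge\delta w_{\min}$, and some class in $A+{\mathbb R}[\omega_0]$ contains a form $\beta$ with $-w\omega_0<\beta<w\omega_0$.
\end{lemma}

\begin{proof}
After adding a multiple of $[\omega_0]$ to $A$, we may assume that $m(A)>0$ and $m(-A)>0$. The second inequality provides $\beta_0\in A$ and $0<\varepsilon\le w_{\min}$ with $\beta_0\le(w-\varepsilon)\omega_0$. Fix $q>C/\varepsilon$. Let $\beta_*$ run first through $s\beta_0$ for $0\le s\le1$, and then through $\beta_0-\tau\omega_0$ for $0\le\tau<m(A)$. Along the whole path,
\[
 m([\beta_*])>0,\qquad\beta_*\le(w-\varepsilon)\omega_0 .
\]
At the initial point the solution is $\phi=0$, and $\mu=0$. If $\mu=1$ somewhere on the path, then $\phi_{1\bar1}(p)\ge\varepsilon$ there, and \eqref{eq:estimate} gives $q\varepsilon\le C$, a contradiction. Hence $\mu<1$ throughout, which means that
\begin{equation}\label{eq:trapped}
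 -w\omega_0<\beta<w\omega_0 .
\end{equation}
This proves the second assertion.

Now let $\tau$ increase to $m(A)$, with $q$ fixed. By \eqref{eq:trapped}, $\Delta\phi$ stays bounded, so the oscillation of $\phi$ stays bounded by Green's formula. By the definition of $m$, at some point of $M$ the least eigenvalue of $h$ is at most $m([\beta_*])=m(A)-\tau$. As $h<2w\omega_0$, equation \eqref{eq:MA} shows that $\min_Me^{q\phi}\to0$. The oscillation bound then gives $\max_Me^{q\phi}\to0$. Using \eqref{eq:MA} once more, we see that the least eigenvalue of $h$ tends to zero uniformly on $M$.

Suppose that $\mu\ge1-\delta$ along a sequence $\tau\to m(A)$. Since $h_1\ge w_{\min}$, the right side of \eqref{eq:estimate} tends to $-\infty$. The left side is at least $-q\max_Mw$, which is a contradiction. So for $\tau$ close to $m(A)$ we have $w\omega_0-\beta\ge\delta w_{\min}\omega_0$, where $-\beta\in-A+\tau[\omega_0]$. Therefore $D(A)\ge\tau+m(-A)\ge\delta w_{\min}$.
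\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gck}]
By Lemma \ref{lem:gap}, the non-empty open set $\{D>0\}$ equals the closed set $\{D\ge\delta w_{\min}\}$. So $D>0$ on the whole vector space $H^{1,1}(M,{\mathbb R})/{\mathbb R}[\omega_0]$. By the same lemma, every element of this space is represented by a form satisfying \eqref{eq:trapped}. The classes of such forms make up a bounded set, so the space is zero and $h^{1,1}(M)=1$.

Thus $c_1(M)=c\,[\omega_0]$, and $c>0$ because the total scalar curvature is positive by Lemma \ref{lem:conformal}. Hence $M$ is Fano. The Kodaira vanishing theorem gives $h^{0,2}=0$, so $b_2(M)=1$. This proves Theorem \ref{thm:gck}, and with it Theorem \ref{thm:lck}.
\end{proof}

Finally, we note where the method stops. It sees only real cohomology in degree two, so it cannot tell $\CP^n$ from a quadric when $n\ge3$. A natural next case of Conjecture \ref{conj} is therefore the following:

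\emph{Can the quadric threefold carry a conformally K\"ahler metric with $K^b>0$?}

\begin{thebibliography}{99}

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{Belgun} F. Belgun, \emph{On the metric structure of non-K\"ahler complex surfaces}, Math. Ann. \textbf{317} (2000), 1--40.

\bibitem{BG} R. Bishop and S. Goldberg, \emph{On the second cohomology group of a Kaehler manifold of positive curvature}, Proc. Amer. Math. Soc. \textbf{16} (1965), 119--122.

\bibitem{BS} K. Broder and J. Stanfield, \emph{On the Gauduchon curvature of Hermitian manifolds}, arXiv:2211.05973.

\bibitem{Cheeger} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. \textbf{8} (1973), 623--628.

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. \textbf{6} (1971), 119--128.

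\bibitem{Cherrier} P. Cherrier, \emph{\'Equations de Monge-Amp\`ere sur les vari\'et\'es hermitiennes compactes}, Bull. Sci. Math. (2) \textbf{111} (1987), 343--385.

\bibitem{Gauduchon} P. Gauduchon, \emph{Hermitian connections and Dirac operators}, Boll. Un. Mat. Ital. B (7) \textbf{11} (1997), suppl., 257--288.

\bibitem{Gursky} M. Gursky, \emph{The Weyl functional, de Rham cohomology, and K\"ahler-Einstein metrics}, Ann. of Math. \textbf{148} (1998), 315--337.

\bibitem{Li} J. Li, \emph{Compact Vaisman and l.c.K. manifolds with nonnegative bisectional curvature}, arXiv:2609.25880.

\bibitem{Mok} N. Mok, \emph{The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic bisectional curvature}, J. Differential Geom. \textbf{27} (1988), 179--214.

\bibitem{Mori} S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. \textbf{110} (1979), 593--606.

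\bibitem{SiuYau} Y.-T. Siu and S.-T. Yau, \emph{Compact K\"ahler manifolds of positive bisectional curvature}, Invent. Math. \textbf{59} (1980), 189--204.

\bibitem{WYZ} Q. Wang, S.-T. Yau, and F. Zheng, \emph{On compact Hermitian surfaces with positive Strominger-Bismut sectional curvature}, arXiv:2609.14363.

\bibitem{Yang} X. Yang, \emph{Hermitian manifolds with semi-positive holomorphic sectional curvature}, Math. Res. Lett. \textbf{23} (2016), 939--952.

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
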